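\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}_{\mathcal{R}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\oplus}
\newcommand{\ps}{\oplus^*}
\newcommand{\m}{\ominus}
\newcommand{\Th}{\operatorname{Th}}

\begin{document}

\title{A short proof of the quantifier elimination criterion\\ for generalized Urysohn spaces}
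\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cR$ be a countable distance monoid and $\U$ its Urysohn space, in the language of distance inequalities. Conant proved that the models of $\Th(\U)$ are metric spaces over a completion $\cR^*$ of $\cR$, and that $\Th(\U)$ eliminates quantifiers exactly when translations by elements of $\cR$ are continuous on $\cR^*$. We give short, self-contained proofs of both results in their original generality. A single Kat\v{e}tov map decides whether finitely many balls and complements of balls in $\U$ have a common point. This gives an explicit formula eliminating one quantifier, provided that every nonempty set $\{r:r\p s\leq t\}$ has a largest element. That proviso is necessary, and it is a direct translation of continuity.
\end{abstract}

A metric space becomes a first-order structure once we name the relations $d(x,y)\leq r$. In \cite{Co}, Conant developed the model theory of such structures, with distances in a general ordered algebraic structure. The purpose of this paper is to simplify the proofs of his two main theorems. We begin with his setting.

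\begin{definition}$~$
\begin{enumerate}
\item A \textbf{distance magma} is a structure $\cR=(R,\p,\leq,0)$ in which $\leq$ is a total order with least element $0$, and $\p$ is a commutative operation, with identity $0$, that is nondecreasing in each argument. (Hence $r\leq r\p s$ for all $r,s$.) An associative distance magma is a \textbf{distance monoid}.
\item An \textbf{$\cR$-metric} on a nonempty set $A$ is a symmetric map $d:A\times A\to R$ that vanishes exactly on the diagonal and satisfies $d(a,c)\leq d(a,b)\p d(b,c)$.
\item For $0\in S\subseteq R$, the language $\cL_S$ has a binary relation symbol $d(x,y)\leq s$ for each $s\in S$, interpreted in $\cR$-metric spaces as written. Its negation is denoted $d(x,y)>s$.
\end{enumerate}
\end{definition}

An elementary extension of a metric space may contain distances that are, for instance, infinitesimal or infinite. The first theorem provides a structure in which these distances live.

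\begin{alphatheorem}[Conant]\label{A}
Given a distance magma $\cR$ and $0\in S\subseteq R$, there is a structure $\cS^*=(S^*,\ps,\leq,0)$ such that:
\begin{enumerate}[$(a)$]
\item $\cS^*$ is a distance magma;
\item the order on $S^*$ extends that of $S$, and $S$ is dense in the order topology;
\item $r\ps s=r\p s$ whenever $r$, $s$, and $r\p s$ lie in $S$;
\item if $\cA$ is an $\cR$-metric space with distances in $S$ and $M\models\Th_{\cL_S}(\cA)$, then there is a unique map $d_M:M\times M\to S^*$ such that
\[
M\models d(a,b)\leq s\iff d_M(a,b)\leq s\qquad(a,b\in M,\ s\in S),
\]
and this map is an $\cS^*$-metric.
\end{enumerate}
\end{alphatheorem}

For a countable distance monoid $\cR$, let $\U$ be the \textbf{$\cR$-Urysohn space}, that is, the countable ultrahomogeneous $\cR$-metric space into which all finite $\cR$-metric spaces embed (see \cite[Section 5]{Co}). We write $\Th(\U)$ for its $\cL_R$-theory, and $\cR^*$ for the magma $\cS^*$ with $S=R$.

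\begin{alphatheorem}[Conant]\label{B}
Let $\cR$ be a countable distance monoid. Then $\Th(\U)$ eliminates quantifiers if and only if each translation $x\mapsto x\ps s$, with $s\in R$, is continuous in the order topology on $R^*$.
\end{alphatheorem}

We prove both theorems in the stronger forms given in \cite[Theorems 3.3 and 6.10]{Co}, and none of our proofs relies on a lemma from that paper.

To our knowledge, the only earlier proof of Theorem \ref{B} is Conant's. It approximates finite $\cR^*$-metric spaces by $\cR$-metric spaces, builds extension axioms from the approximations, verifies these axioms by a recursive choice of distances, and then applies a test for quantifier elimination to arbitrary models. The converse uses the compactness theorem. Our proof replaces all of these steps by one computation in $\U$, Lemma \ref{balls}. It shows that $\exists y$ can be eliminated by combining the constraints on $y$ two at a time, as in Fourier--Motzkin elimination. The resulting conditions have the forms $d(x,x')\leq s\p s'$ and $d(x,x')\p s>t$. The first is atomic, and the second is expressible without quantifiers precisely when $\{r:r\p s\leq t\}$ is empty or has a largest element. For Theorem \ref{A}, the saving comes from taking the formula of \cite[Lemma 2.12]{Co} as the definition of $\ps$.

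The ingredients have precedents. The map in Lemma \ref{balls} is given by the classical extension formula of McShane \cite{McS} and Kat\v{e}tov \cite{Kat}, and it can be seen as a closed form for the recursion in \cite[Lemma 6.9]{Co}. For closed balls alone in the classical Urysohn space, the lemma is the intersection property studied by Aksoy and Ibragimov \cite{AI}. The closest recent work is by Khanaki \cite{Kh}, on generic \emph{directed} spaces, in which at most one of $d(x,y)$ and $d(y,x)$ is finite when $x\neq y$. His Theorem 3.3 characterizes quantifier elimination for those structures by the same kind of largest-element condition, and our argument for necessity is the symmetric counterpart of his. For sufficiency, he transfers one-point extensions between two tuples using shortest-path completions of weighted digraphs, and obtains the eliminating formula as a disjunction of diagrams. His method also handles reducts and nonprincipal cuts, but he does not prove Theorem \ref{B}. Here no transfer between tuples is needed, since the formula is written down directly.

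Sections \ref{sec:cuts} and \ref{sec:theories} construct $\cS^*$ and prove Theorem \ref{A}. Section \ref{sec:balls} contains the main lemma, and Theorem \ref{B} is deduced in Section \ref{sec:QE}. We close with examples in Section \ref{sec:ex}.

\section{The Magma of Cuts}\label{sec:cuts}

\textbf{In this section and the next, $\cR$ is a distance magma and $0\in S\subseteq R$.}

\begin{definition}$~$
\begin{enumerate}
\item A \textbf{cut} is an upward closed subset of $S$, required to be nonempty if $S$ has a maximum. Let $S^*$ be the set of cuts, ordered by reverse inclusion, and let $\omega$ be its largest element. We identify $s\in S$ with the cut $S^{\geq s}$. Thus $\alpha\leq s$ if and only if $s\in\alpha$.
\item For $r,s\in S$, let $B(r,s)$ be the cut consisting of all upper bounds in $S$ of $\{x\in S:x\leq r\p s\}$. For $\alpha,\beta\in S^*$, set
\[
\alpha\ps\beta=\bigcup_{r\in\alpha,\ s\in\beta}B(r,s).
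\]
\end{enumerate}
\end{definition}

Upward closed sets are nested, and a nonempty family of cuts has its union as infimum. So $S^*$ is a complete linear order extending $S$, with least element $0$, and $\alpha\ps\beta$ is a cut.

\begin{proposition}\label{cuts}$~$
\begin{enumerate}[$(a)$]
\item The intervals $[0,s]$ of $S^*$, for $s\in S$, are clopen. Together with their complements, they generate the order topology.
\item $S$ is dense in $S^*$.
\item $\cS^*=(S^*,\ps,\leq,0)$ is a distance magma, and $r\ps s=r\p s$ whenever $r,s,r\p s\in S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part $(a)$. The closed interval $[0,s]$ is open, since it is all of $S^*$ if $s=\max S$, and is $[0,S^{>s})$ otherwise. If $\alpha<\beta$, then any $s\in\alpha\setminus\beta$ satisfies $\alpha\leq s<\beta$. Hence $[0,\beta)=\bigcup_{s<\beta}[0,s]$ and $(\alpha,\omega]=\bigcup_{s\geq\alpha}(s,\omega]$, where $s$ ranges over $S$.

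Part $(b)$. By $(a)$, the sets $[0,s]$, $(r,s]$, and $(r,\omega]$, for $r,s\in S$, form a base. Each of them meets $S$ if it is nonempty.

Part $(c)$. Commutativity and monotonicity are visible from the definition. Since $B(r,s)$ shrinks as $r$ or $s$ grows, for $r,s\in S$ we have
\begin{equation}\label{translate}
\alpha\ps s=\bigcup_{u\in\alpha}B(u,s)\qquad\text{and}\qquad r\ps s=B(r,s).
\end{equation}
If $r\p s\in S$ then $B(r,s)=S^{\geq r\p s}$, so $r\ps s=r\p s$. Likewise $\alpha\ps 0=\bigcup_{u\in\alpha}S^{\geq u}=\alpha$.
\end{proof}

\section{Theories of Generalized Metric Spaces}\label{sec:theories}

Following \cite[Definition 1.1]{Co}, let $T_S$ consist of the universal closures of the formulas below.
\begin{enumerate}[\hspace{10pt}(MS1)]
\item $d(x,y)\leq 0\leftrightarrow x=y$.
\item $d(x,y)\leq s\leftrightarrow d(y,x)\leq s$, for $s\in S$.
\item $(d(x,y)\leq r\wedge d(y,z)\leq s)\rightarrow d(x,z)\leq t$, for $r,s\in S$ and $t\in B(r,s)$.
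\item $d(x,y)\leq\max S$, if $S$ has a maximum.
\end{enumerate}
For elements $a,b$ of an $\cL_S$-structure $M$, put $d_M(a,b)=\{s\in S:M\models d(a,b)\leq s\}$.

\begin{proposition}\label{axioms}
$M\models T_S$ if and only if $d_M$ is an $\cS^*$-metric.
\end{proposition}
\begin{proof}
If $M\models T_S$, then (MS1) and (MS3), with $s=0$ and $z=y$, show that $d_M(a,b)$ is upward closed. By (MS4) it is a cut. So in both directions we may assume that the values of $d_M$ are cuts, and then (MS4) holds. Now (MS1) says that $d_M$ vanishes exactly on the diagonal, and (MS2) says that it is symmetric. Finally, (MS3) says that $d_M(a,c)\supseteq d_M(a,b)\ps d_M(b,c)$, which is the triangle inequality.
\end{proof}

\begin{remark}
Our $\cS^*$ is the structure used in \cite{Co}. The ordered set is the same, and there $\alpha\ps\beta$ is defined as the supremum of those $\gamma$ for which some model of $T_S$ contains a triangle with sides $\alpha,\beta,\gamma$. By Proposition \ref{axioms}, every such $\gamma$ is at most our $\alpha\ps\beta$. This bound is attained, because the triangle with sides $\alpha,\beta,\alpha\ps\beta$ is an $\cS^*$-metric space (after identifying points at distance $0$).
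\end{remark}

The final form of Theorem \ref{A} allows $\cA$ to have distances outside $S$. The following hypothesis is written $\Delta(\cA)\lesssim\Delta(S,\cR)$, up to the choice of symbol, in \cite[Definition 1.4]{Co}.

\begin{definition}
A \textbf{basic interval} is $\{0\}$ or an interval $(p,q]$ of $R$ with $p<q$ in $S$. An $\cR$-metric space $\cA$ is \textbf{$S$-approximable} if:
\begin{enumerate}[$(i)$]
\item every distance of $\cA$ lies in a basic interval;
\item whenever $d(a,b),d(b,c),d(a,c)$ lie in basic intervals $I,J,K$, respectively, there are $u\in I\cap S$, $v\in J\cap S$, and $w\in K\cap S$, each of which is at most the $\p$-sum of the other two.
\end{enumerate}
\end{definition}

In \cite{Co}, equal distances are assigned the same interval; intersecting intervals shows that this makes no difference. A space with distances in $S$ is clearly $S$-approximable.

\begin{theorem}\label{Afinal}
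The structure $\cS^*$ satisfies Theorem \ref{A}. Moreover, part $(d)$ holds for every $S$-approximable $\cR$-metric space $\cA$.
\end{theorem}
\begin{proof}
Parts $(a)$--$(c)$ are in Proposition \ref{cuts}. In part $(d)$, the displayed equivalence determines the cut $d_M(a,b)$. By Proposition \ref{axioms}, it remains only to show $\cA\models T_S$. Axioms (MS1) and (MS2) are clear, and (MS4) follows from $(i)$.

Suppose (MS3) fails, so that $d(a,b)\leq r$, $d(b,c)\leq s$, and $d(a,c)>t$ with $t\in B(r,s)$. By $(i)$, these distances lie in basic intervals $I\subseteq[0,r]$, $J\subseteq[0,s]$, and $K=(t,q]$. Then $(ii)$ gives $u,v,w\in S$ with $t<w\leq u\p v\leq r\p s$. This contradicts $t\in B(r,s)$.
\end{proof}

\section{Balls in Generalized Urysohn Spaces}\label{sec:balls}

\textbf{From now on, $\cR$ is a countable distance monoid and $S=R$.} By Proposition \ref{cuts}$(c)$, $\ps$ extends $\p$, so we drop the star from the operation.

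Let $A\subseteq\U$ be finite. A map $f:A\to R$ is \textbf{Kat\v{e}tov} if, for all $x,y\in A$,
\[
f(x)\leq f(y)\p d(x,y)\qquad\text{and}\qquad d(x,y)\leq f(x)\p f(y).
\]
Any such map is \textbf{realized} in $\U$: there is $c\in\U$ with $d(c,x)=f(x)$ for all $x\in A$. Indeed, if $f(a)=0$ for some $a$, the two inequalities show that $c=a$ works. Otherwise $f$ defines a one-point extension of $A$, which embeds in $\U$ over $A$ by universality and ultrahomogeneity. This is the only property of $\U$ that we use.

\begin{lemma}\label{balls}
Fix $a_1,\ldots,a_m,b_1,\ldots,b_n\in\U$, not necessarily distinct, and $s_1,\ldots,s_m,t_1,\ldots,t_n\in R$. Consider the system
\[
d(a_i,y)\leq s_i\quad(1\leq i\leq m),\qquad d(b_j,y)>t_j\quad(1\leq j\leq n).
\]
\begin{enumerate}[$(a)$]
\item If $m\geq1$, the system has a solution in $\U$ if and only if, for all $i,k,j$,
\begin{equation}\label{pairs}
d(a_i,a_k)\leq s_i\p s_k\qquad\text{and}\qquad s_i\p d(a_i,b_j)>t_j.
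\end{equation}
\item If $m=0$, the system has a solution in $\U$ if and only if no $t_j$ is the maximum of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ consist of the points $a_i$ and $b_j$.

Part $(a)$. Necessity is the triangle inequality. Assume (\ref{pairs}), and define $f:A\to R$ by
\[
f(x)=\min_{1\leq i\leq m}\big(s_i\p d(a_i,x)\big).
\]
Given $x,y\in A$, let $i$ and $k$ attain the minima for $f(x)$ and $f(y)$, respectively. Then
\begin{align*}
f(x)&\leq s_k\p d(a_k,x)\leq s_k\p d(a_k,y)\p d(y,x)=f(y)\p d(x,y),\\
d(x,y)&\leq d(x,a_i)\p d(a_i,a_k)\p d(a_k,y)\leq d(x,a_i)\p s_i\p s_k\p d(a_k,y)=f(x)\p f(y).
\end{align*}
So $f$ is Kat\v{e}tov. We have $f(a_i)\leq s_i$ by definition, and $f(b_j)>t_j$ by (\ref{pairs}). Any point realizing $f$ is therefore a solution.

Part $(b)$. Necessity is clear. For sufficiency, realize a constant map on $A$ whose value exceeds every $t_j$ and is at least every distance in $A$.
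\end{proof}

\section{Quantifier Elimination and Continuity}\label{sec:QE}

We show that both sides of Theorem \ref{B} are equivalent to the following property of $\cR$.

\begin{definition}
For $s,t\in R$, let $D(s,t)=\{r\in R:r\p s\leq t\}$. This set is downward closed, is bounded above by $t$, and is nonempty exactly when $s\leq t$. We call $\cR$ \textbf{residuated} if, for all $s\leq t$, the set $D(s,t)$ has a largest element. This element is denoted $t\m s$.
\end{definition}

(The generalized difference $|t\m s|$ of \cite{Co} is defined as a least element, and is a different operation.)

\subsection{Eliminating one quantifier}

We count $\top$ and $\bot$ as quantifier-free formulas.

\begin{proposition}\label{elim}
$\Th(\U)$ eliminates quantifiers if and only if $\cR$ is residuated.
\end{proposition}
\begin{proof}
Suppose $\cR$ is residuated. It suffices to eliminate $\exists y$, in $\U$, from a conjunction of atomic and negated atomic formulas. Rewrite equalities using $d\leq0$, move the conjuncts without $y$ outside the quantifier, and replace those involving only $y$ by their truth values. By symmetry of $d$, we are left with
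\begin{equation}\label{phi}
\varphi:=\bigwedge_{i\leq m}d(x_i,y)\leq s_i\ \wedge\ \bigwedge_{j\leq n}d(x'_j,y)>t_j,
\end{equation}
where the variables $x_i,x'_j$ differ from $y$ but may repeat. If $m=0$, then $\exists y\,\varphi$ is equivalent to $\top$ or $\bot$ by Lemma \ref{balls}$(b)$. If $m\geq1$, then by Lemma \ref{balls}$(a)$ it is equivalent to
\begin{equation}\label{theta}
\bigwedge_{i,k}d(x_i,x_k)\leq s_i\p s_k\ \wedge\bigwedge_{i,j\,:\,s_i\leq t_j}d(x_i,x'_j)>t_j\m s_i.
\end{equation}

Conversely, assume quantifier elimination and fix $s\leq t$. By Lemma \ref{balls}$(a)$, the formula
\[
\neg\exists y\,\big(d(x,y)\leq s\wedge d(x',y)>t\big)
\]
holds of a pair in $\U$ exactly when its distance is in $D(s,t)$. Every element of $R$ is a distance in $\U$. So there is a finite $F\subseteq R$, which we may take to contain $t$, such that membership of $r$ in $D(s,t)$ depends only on $\{p\in F:r\leq p\}$. Any $r\in D(s,t)$ is at most $t$, and so can be rounded up to the least element of $F$ that is $\geq r$, without leaving $D(s,t)$. Hence $\max(F\cap D(s,t))$ is the largest element of $D(s,t)$.
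\end{proof}

\subsection{Continuity of translations}

Since $B(r,s)=R^{\geq r\p s}$, equation (\ref{translate}) gives, for $x\in R^*$ and $s,t\in R$,
\begin{equation}\label{preimage}
x\p s\leq t\iff x\leq r\text{ for some }r\in D(s,t).
\end{equation}

\begin{proposition}\label{cont}
The following conditions are equivalent.
\begin{enumerate}[$(i)$]
\item $\cR$ is residuated.
\item Each map $x\mapsto x\p s$, with $s\in R$, is continuous on $R^*$.
\item If $s\in R$ and $\alpha\in R^*$ is nonzero with no immediate predecessor, then $\alpha\p s=\sup_{x<\alpha}(x\p s)$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(i)\Rightarrow(ii)$: By (\ref{preimage}), the preimage of $[0,t]$, for $t\in R$, is either empty or $[0,t\m s]$. Apply Proposition \ref{cuts}$(a)$.

$(ii)\Rightarrow(iii)$: The point $\alpha$ lies in the closure of $[0,\alpha)$, so continuity gives $\alpha\p s\leq\sup_{x<\alpha}(x\p s)$. Monotonicity gives the other inequality.

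$(iii)\Rightarrow(i)$: Suppose $D=D(s,t)$ is nonempty and has no largest element. Then $\alpha=R\setminus D$ is a cut, and a cut $x$ meets $D$ if and only if $x<\alpha$. Together with (\ref{preimage}), this yields
\begin{equation}\label{jump}
\{x\in R^*:x\p s\leq t\}=\bigcup_{r\in D}[0,r]=[0,\alpha).
\end{equation}
The union is nonempty and has no largest element, so $\alpha$ is nonzero with no immediate predecessor. But $\sup_{x<\alpha}(x\p s)\leq t<\alpha\p s$, contrary to $(iii)$.
\end{proof}

Propositions \ref{elim} and \ref{cont} together prove Theorem \ref{B}. They also make explicit the sentence whose existence is asserted in \cite[Corollary 6.11]{Co}.

\begin{corollary}
$\Th(\U)$ eliminates quantifiers if and only if
\[
\cR\models\forall s\,\forall t\,\big(s\leq t\rightarrow\exists u\,\forall r\,(r\p s\leq t\leftrightarrow r\leq u)\big).
\]
\end{corollary}

\subsection{Extension axioms}

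One more equivalent condition appears in \cite[Theorem 6.10]{Co}. It played no part in the proof above, but it is easily recovered from (\ref{theta}).

\begin{definition}
Let $E=\{a_1,\ldots,a_l,z\}$ be an $\cR^*$-metric space with $l+1\geq2$ points.
\begin{enumerate}
\item An \textbf{approximation} $\Phi$ of $E$ symmetrically assigns to each pair $a,b\in E$ an interval $\Phi(a,b)$ of $R^*$ containing $d(a,b)$. Each interval is $\{0\}$ or has the form $(p,q]$, with $p\in R$ and $q\in R\cup\{\omega\}$. We say $\Phi$ \textbf{refines} $\Psi$ if $\Phi(a,b)\subseteq\Psi(a,b)$ for all $a,b$.
\item Membership of $d(x,y)$ in such an interval is a conjunction of atomic and negated atomic formulas. Put
\[
C_\Phi(\bar x):=\bigwedge_{i,j}d(x_i,x_j)\in\Phi(a_i,a_j),\qquad K_\Phi(\bar x,y):=\bigwedge_i d(x_i,y)\in\Phi(a_i,z).
\]
\item $\Th(\U)$ \textbf{admits extension axioms} if every approximation of every such $E$ has a refinement $\Phi$ with $\U\models\forall\bar x\,(C_\Phi\rightarrow\exists y\,K_\Phi)$.
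\end{enumerate}
\end{definition}

\begin{proposition}\label{ext}
$\Th(\U)$ admits extension axioms if and only if $\cR$ is residuated.
\end{proposition}
\begin{proof}
Suppose $\cR$ is residuated and $\Psi$ approximates $E$. The formula $K_\Psi$ has the form (\ref{phi}). Let $\theta(\bar x)$ be the equivalent of $\exists y\,K_\Psi$ found in Proposition \ref{elim}. We claim that $E\models\theta(\bar a)$. If $m=0$, then $E\models K_\Psi(\bar a,z)$ shows that no $t_j$ is maximal, so $\theta$ is $\top$. If $m\geq1$, then (\ref{theta}) follows from (\ref{phi}) by the triangle inequality in $E$, since $s_i\p(t_j\m s_i)\leq t_j$.

Now obtain $\Phi$ from $\Psi$ by intersecting each $\Psi(a_i,a_j)$ with the intervals $[0,r]$ and $(r,\omega]$ that $\theta$ prescribes for this unordered pair. By the claim, $\Phi$ is again an approximation. In $\U$, the formula $C_\Phi$ implies $\theta$, and $\theta$ implies $\exists y\,K_\Psi$, which is $\exists y\,K_\Phi$.

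Conversely, suppose $\cR$ is not residuated, and take $s,t,D,\alpha$ as in (\ref{jump}). Note that $s>0$, since $D(0,t)$ has a largest element. Let $E$ be the triangle with $d(a_1,a_2)=\alpha$, $d(a_1,z)=s$, and $d(a_2,z)=\alpha\p s>t$. Choose $\Psi$ with $\Psi(a_1,z)=(0,s]$ and $\Psi(a_2,z)=(t,\omega]$. In any refinement $\Phi$ we have $\Phi(a_1,a_2)=(p,q]$ with $p<\alpha\leq q$. Then $p\in D$, so there is $r\in D$ with $p<r<\alpha$. Two points of $\U$ at distance $r$ satisfy $C_\Phi$. They do not satisfy $\exists y\,K_\Phi$, because $r\p s\leq t$.
\end{proof}

Combining the three propositions gives the final form of Theorem \ref{B}. Conditions $(i)$--$(iv)$ are those of \cite[Theorem 6.10]{Co}.

\begin{theorem}\label{Bfinal}
For a countable distance monoid $\cR$, the following conditions are equivalent.
\begin{enumerate}[$(i)$]
\item $\Th(\U)$ eliminates quantifiers.
\item $\Th(\U)$ admits extension axioms.
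\item Each map $x\mapsto x\p s$, with $s\in R$, is continuous on $R^*$.
\item If $s\in R$ and $\alpha\in R^*$ is nonzero with no immediate predecessor, then $\alpha\p s=\sup_{x<\alpha}(x\p s)$.
\item $\cR$ is residuated.
\end{enumerate}
\end{theorem}

\section{Examples}\label{sec:ex}

Condition $(v)$ can be checked without computing $\cR^*$. We illustrate this on examples from \cite[Sections 6 and 7]{Co}.

\begin{example}$~$
\begin{enumerate}
\item Every finite distance monoid is residuated. So is every ultrametric one (where $\p=\max$), with $t\m s=t$.
\item The nonnegative cone of a countable ordered abelian group is residuated, with $t\m s=t-s$. Thus (\ref{theta}) eliminates quantifiers in the rational Urysohn space.
\item On $\Q\cap[0,1]$, with addition truncated at $1$, we have $t\m s=t-s$ for $t<1$, and $1\m s=1$. This covers the rational Urysohn sphere.
\item Let $R=\{0\}\cup\{q\in\Q:q\geq2,\ q\neq3\}$, with the usual addition. Then $D(2,5)=\{0\}\cup(\Q\cap[2,3))$ has no largest element. So quantifier elimination fails, as witnessed by $\exists y\,(d(x,y)\leq2\wedge d(x',y)>5)$.
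\end{enumerate}
\end{example}

\end{document}
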